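\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\uu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Om}{\mathcal O_{min}}
\newcommand{\Omb}{\overline{\mathcal O}_{min}}
\newcommand{\U}{\mathrm U}
\newcommand{\A}{\mathrm A}
\newcommand{\T}{\mathrm T}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
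\newcommand{\Spin}{\mathrm{Spin}}
\begin{document}
\title{Bounded reductive subalgebras of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A reductive subalgebra $\kk$ of a simple Lie algebra $\g$ is bounded if some simple infinite-dimensional $(\g,\kk)$-module has bounded $\kk$-multiplicities. A.~Petukhov found all such subalgebras of $\fsl_n$. We find them for every simple $\g$. Outside type $C$, and apart from five explicit pairs, $\kk$ is bounded exactly when it acts coisotropically on the minimal nilpotent orbit. In type $C$ there is a further obstruction, which we determine. In all types a bounded subalgebra admits a simple infinite-dimensional multiplicity-free module.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a simple Lie algebra and $\kk$ a subalgebra reductive in $\g$. I.~Penkov and V.~Serganova~\cite{PS} raised the problem of deciding when there is a simple infinite-dimensional $(\g,\kk)$-module with bounded $\kk$-multiplicities. They solved it in rank 2 and for maximal subalgebras of $\fsl_n$. The cases of Cartan subalgebras and symmetric subalgebras were known earlier, see~\cite{Ma},~\cite{PS}. A.~Petukhov~\cite{P1} solved the problem for $\g=\fsl_n$: the condition is that $\mathbb P(\F^n)$ be spherical.

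Later A.~Petukhov~\cite{P2} showed that a given simple $(\g,\kk)$-module is bounded if and only if the nilpotent orbit attached to its annihilator is coisotropic. M.~Kitagawa~\cite{Ki} extended this to branching problems, and T.~Kobayashi~\cite{Ko} studied the minimal orbit for symmetric pairs. R.~Avdeev and A.~Petukhov~\cite{AP1},~\cite{AP2} classified spherical actions on flag varieties of classical groups. These results leave open whether a module exists. Indeed, outside type $A$ the minimal orbit does not come from the cotangent bundle of a flag variety, so the construction used in~\cite{PS} and~\cite{P1} does not suffice.

Here we solve the problem for all simple $\g$. The main step is a construction of $(\g,\kk)$-modules annihilated by the Joseph ideal. It gives multiplicity-free modules for nonsymmetric pairs such as $(E_8,A_8)$, $(E_8,G_2+F_4)$, $(\so_{26},F_4)$ and $(\fsp_{64},\so_{13})$. It combines A.~Joseph's minimal realization~\cite{Jo} with a quantized form of F.~Knop's symplectic local structure theorem~\cite{Kn2}, and uses arbitrary powers of a root vector as O.~Mathieu does in~\cite{Ma}. When it stops after one step, the underlying variety is a homogeneous Legendrian variety; these were classified by M.~Kwon~\cite{Kw}. Our parity obstructions are modelled on the absence of minimal representations of $\so(p,q)$ for $p+q$ odd and $p,q\ge4$, see~\cite{Vo}.

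\section{Basic definitions and statement of results}
We work over an algebraically closed field $\F$ of characteristic 0. Let $G$ be the adjoint group of $\g$. We identify $\g$ with $\g^*$ and write $\Om$ for the minimal nonzero nilpotent orbit. Throughout this section $\kk\ne\g$. Passing to the algebraic hull of $\kk$ does not change the simple bounded modules~\cite[Prop.~4.8]{P2}, so we assume that $\kk$ is the Lie algebra of a connected reductive group $K\subset G$. We pass to finite covers of groups without comment.

\begin{definition}
A $(\g,\kk)$-{\it module} is a $\g$-module on which $\kk$ acts locally finitely. It is {\it bounded} if the multiplicities of simple $\kk$-modules in it have a common bound, and {\it multiplicity-free} if they are at most 1. The subalgebra $\kk$ is {\it bounded} if there is a simple infinite-dimensional bounded $(\g,\kk)$-module.
\end{definition}

\begin{definition}
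A symplectic $K$-variety is $K$-{\it coisotropic} if its generic $K$-orbits are coisotropic.
\end{definition}

\begin{theorem}\label{T1}
Assume that $\g\not\cong\fsp_{2n}$ for all $n\ge2$. Then $\kk$ is bounded if and only if $\Om$ is $K$-coisotropic and $(\g,\kk)$ is not one of
$$(F_4,B_3),\quad(F_4,A_3+T_1),\quad(F_4,G_2+A_1),\quad(F_4,G_2+T_1),\quad(\so_{15},\so_7).$$
Here $T_1$ is a one-dimensional toral subalgebra, and in the last pair $\F^{15}$ is the sum of the vector and the spinor module.
\end{theorem}

For $\fsl_n$ the orbit $\Om$ is open in $\T^*\mathbb P(\F^n)$, and Theorem~\ref{T1} is the main theorem of~\cite{P1}. Note that there are no exceptions when $\g$ is simply laced.

\begin{definition}
A symplectic $K$-module is a {\it block} if $K$ acts on it through a subgroup of one of the following linear groups:\\
i) $\GL(E)$ on $\T E:=E\oplus E^*$;\\
ii) $\Sp_{2m}\times\SO_p$ on $\F^{2m}\otimes\F^p$, where $p$ is even or $p=2m+1$;\\
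iii) $\Sp_2\times\SO_p\times\SO_2$ on $\F^2\otimes(\F^p\oplus\F^2)$, $p\ge1$;\\
iv) $\Sp_2\times\Sp_2\times\SO_p$ on $(\F^2\oplus\F^2)\otimes\F^p$, $p\ge3$;\\
v) $\SL_2$, $\Sp_6$, $\SL_6$, $\Spin_{12}$, $E_7$, $\Spin_{13}$ on their simple symplectic modules of dimensions $4,14,20,32,56,64$ respectively.
\end{definition}

\begin{theorem}\label{T2}
Let $\g=\fsp(V)$, $\dim V\ge4$. Then $\kk$ is bounded if and only if at least one of the following holds:\\
a) $\mathbb P(V)$ is $K$-spherical;\\
b) $V$ is $K$-coisotropic and is an orthogonal direct sum of blocks.
\end{theorem}

\begin{theorem}\label{T3}
Every bounded reductive subalgebra of a simple Lie algebra admits a simple infinite-dimensional multiplicity-free module.
\end{theorem}

For $\fsl_n$ this was conjectured in~\cite{PS} and proved in~\cite{P1}. Coisotropic modules were classified by F.~Knop~\cite{Kn1} and I.~Losev~\cite{Lo1}. The next statement reduces the condition of Theorem~\ref{T1} to their list.

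\begin{proposition}\label{Plin}
Let $\g$ be not of type $A$. If $\Om\cap\kk^\bot$ is empty, then $\Om$ is $K$-coisotropic. Otherwise this set contains an eigenvector $e$ of a Borel subgroup of $K$, say of weight $\chi$. Let $L$ and $S$ be the Levi subgroup and the symplectic $L$-module attached to $e$ in Section~\ref{Sred}. Then $\Om$ is $K$-coisotropic if and only if $\T\F_{\chi/2}\oplus S$ is $L$-coisotropic.
\end{proposition}

\begin{corollary}\label{Cex}
The maximal bounded reductive subalgebras of the exceptional Lie algebras are the following.
\begin{center}
\begin{tabular}{ll}
$G_2$:&$A_2$, $2A_1$;\\
$F_4$:&$B_4$, $C_3+A_1$, $2A_2$;\\
$E_6$:&$F_4$, $C_4$, $D_5+T_1$, $A_5+A_1$, $3A_2$, $G_2+A_2$;\\
$E_7$:&$A_7$, $E_6+T_1$, $D_6+A_1$, $A_5+A_2$, $G_2+C_3$, $F_4+A_1$;\\
$E_8$:&$D_8$, $E_7+A_1$, $A_8$, $E_6+A_2$, $G_2+F_4$.
\end{tabular}
\end{center}
\end{corollary}

The known classifications used below are collected in the Appendix as Lists A--E.

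\section{Preliminaries on symplectic geometry}
In this section $\g$ may be semisimple. Let $\OO\subset\g$ be a nilpotent orbit and $\mu:\overline\OO\to\kk^*$ the moment map. Recall that $\OO$ is $K$-coisotropic exactly when the codimension of a generic orbit equals $\dim\overline{\mu(\OO)}/\!\!/K$, and that $\T^*(G/P)$ is $K$-coisotropic exactly when $G/P$ is $K$-spherical~\cite{Vi}. A symplectic module $V$ doubly covers $\Omb\subset\fsp(V)$, so what follows applies to modules too. Put
$$d(K):=\dim K+\operatorname{rk}K.$$

\begin{theorem}[I.~Losev~\cite{Lo2}; see also {\cite[\S9]{Ki}, \cite[\S5]{P2}}]\label{TLo}
The following are equivalent:\\
a) $\OO$ is $K$-coisotropic;\\
b) $\F[\overline\OO]^K$ is Poisson-commutative;\\
c) $\F[\overline\OO]^K$ is finite over $\mathrm S(\kk)^K$, that is, $0\in\overline{Kx}$ whenever $x\in\overline\OO$ and $\mu(x)$ is nilpotent.
\end{theorem}

\begin{lemma}\label{Lop}
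Let $\OO$ be a $K$-coisotropic nilpotent orbit and $V$ a coisotropic $K$-module.\\
a) We have $\dim\OO\le d(K)$. Every orbit in $\overline\OO$ is coisotropic for $K$ and for any larger connected reductive subgroup.\\
b) If a reductive group $\Gamma\subset\operatorname{Aut}\g$ normalizes $K$, then every nilpotent orbit of $\g^\Gamma$ contained in $\overline\OO$ is $(K^\Gamma)^\circ$-coisotropic.\\
c) Let $V=V'\oplus V''$ be an orthogonal decomposition, and let the simple factors $F_1,\dots,F_k$ of $K$ act nontrivially on $V''$. Then $V'\times\prod\Om(\ff_i)$ is $K$-coisotropic.\\
d) A simple factor of $K$ acts nontrivially on at most two terms of an orthogonal decomposition of $V$.
\end{lemma}
\begin{proof}
a) follows from the codimension criterion and Theorem~\ref{TLo}b).

b) A point $x\in\g^\Gamma$ has the same projection to $\kk$ and to $\kk^\Gamma$. By D.~Luna's theorem~\cite{Lu}, $0\in\overline{Kx}$ implies $0\in\overline{K^\Gamma x}$. Apply Theorem~\ref{TLo}c).

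c) The closure $Y$ of the moment image of $V''$ in $\bigoplus\ff_i$ is an invariant cone containing a point with all components nonzero. Contracting a generic conjugate of this point by a suitable cocharacter, we see that $Y$ contains a sum of highest root vectors of the $\ff_i$. So the invariants of $V'\times\prod\Omb(\ff_i)$ form a Poisson subquotient of $\F[V]^K$.

d) Let $\mu_1,\mu_2,\mu_3$ be the moment maps of the factor on three such terms. Each image spans its Lie algebra. Hence the bracket $\pm(\mu_2,[\mu_1,\mu_3])$ of the invariants $(\mu_1,\mu_2)$ and $(\mu_2,\mu_3)$ is nonzero.
\end{proof}

Suppose that a factor $\Sp(E)$, $\SO(E)$ or $\GL(E)$ acts only through $E$, $E^*$ and its own minimal orbit. By b), with $\Gamma$ generated by an involution, we may replace $E$ by a smaller space of the same kind. We call this {\it shrinking}.

\section{Preliminaries on $\g$-modules}
For a finitely generated $(\g,\kk)$-module $M$, the associated variety $\mathrm V(M)$ is a $K$-stable cone in $\kk^\bot$. By O.~Gabber's theorem~\cite{Gab} its ideal is closed under the Poisson bracket. If $M$ is simple, the variety of $\operatorname{Ann}M$ is the closure of a nilpotent orbit $\OO(M)$ and contains $\mathrm V(M)$.

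\begin{theorem}[A.~Petukhov {\cite[Thm.~3.1]{P2}}]\label{TP}
A simple $(\g,\kk)$-module $M$ is bounded if and only if $\OO(M)$ is $K$-coisotropic.
\end{theorem}

\begin{lemma}[\cite{PS}, \cite{P1}]\label{Lflag}
If $K$ acts on a flag variety $G/P$ spherically and not transitively, then there is a simple infinite-dimensional multiplicity-free $(\g,\kk)$-module.
\end{lemma}
\begin{proof}
The normal bundle of a closed $K$-orbit is spherical~\cite{Pan}. By~\cite[Thm.~6.3]{PS}, the sections of the $\mathcal D$-module of delta functions along this orbit form an infinite-dimensional multiplicity-free module. It is simple by the Beilinson--Bernstein theorem.
\end{proof}

An $\fsl_2$-triple $(e,h,f)$ with $e\in\Om$ gives a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_2=\F e$. The space $\g_1$ is symplectic, and $\g_0=\g^\natural\oplus\F h$, where $\g^\natural$ centralizes the triple. Put $\mathfrak r=\F h\oplus\g_1\oplus\g_2$. We write $\A(V)\supset\fsp(V)$ for the Weyl algebra of a symplectic space $V$.

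\begin{theorem}[A.~Joseph~\cite{Jo}; see also~\cite{GS}]\label{TJ}
Let $\g$ be not of type $A$. There is a unique ideal $J\subset\U(\g)$ with $\operatorname{gr}(\U(\g)/J)=\F[\Omb]$. It is maximal, and it is the kernel of a homomorphism $\U(\g)\to\U(\mathfrak r)[e^{-1}]$ which is the identity on $\mathfrak r$.
\end{theorem}

Thus, for any $\A(\g_1)$-module $W'$ and any $s\in\F$, the space
\begin{equation}\label{EN}N=W'\otimes t^s\F[t,t^{-1}]\end{equation}
is a $\U(\g)/J$-module on which $e$, $z\in\g_1$ and $h$ act as $t^2$, $tz$ and $t\partial_t$. The algebra $\g^\natural$ acts through $\fsp(\g_1)\subset\A(\g_1)$, because it is semisimple and the centre of $\U(\mathfrak r)[e^{-1}]$ is $\F$. For $\g=\fsp(V)$ the algebra $\U(\g)/J$ is the even part of $\A(V)$; this also defines $J$ when $\dim V=2$. In this case $\A(V)=\A(\g_1)\otimes\F[t,\partial_t]$, and up to a shift of $s$ the module~(\ref{EN}) is an $\A(V)$-module.

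We call a nonzero $(\g,\kk)$-module {\it minimal} if $J$ annihilates it. A minimal module for $\kk$ is one for every subalgebra of $\kk$. For $\fsp(V)$, inducing from the even part shows that a minimal module exists if and only if $\A(V)$ has a nonzero module on which $\kk$ acts locally finitely.

\begin{lemma}\label{Lmf}
If $\Om$ is $K$-coisotropic and a minimal $(\g,\kk)$-module exists, then there is a simple infinite-dimensional multiplicity-free one.
\end{lemma}
\begin{proof}
A simple subquotient has annihilator $J$, so it is infinite-dimensional. Its multiplicity spaces are simple over $R=(\U(\g)/J)^K$ by~\cite[9.1.6]{Dix}. It remains to see that $R$ is commutative. If not, take the largest $c$ with $[R_i,R_j]\subset R_{i+j-c}$ for all $i,j$. The commutator induces a nonzero biderivation of the domain $\operatorname{gr}R$ which kills the image of $\mathrm S(\kk)^K$. This is impossible, as $\operatorname{gr}R$ is finite over that image.
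\end{proof}

\begin{lemma}\label{Ltr}
Let $\g=\fsp_{2n}$, $n\ge2$, or $\g=\so_{15}$. If there is a simple bounded module $M$ with $\OO(M)=\Om$, then there is one with annihilator $J$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the central character of $M$ and $\Delta_\lambda\subset\Delta$ its integral root system. One has $\dim\OO(M)\ge|\Delta\setminus\Delta_\lambda|$, with equality only if $\lambda$ is regular and $\operatorname{Ann}M$ is maximal~\cite{Ja}. Also $\Delta_\lambda\ne\Delta$, because $\Om$ is not special~\cite{BV}. Since $\dim\Om$ is $2n$, respectively $24$, the system $\Delta_\lambda$ is $D_n$, respectively $B_6+B_1$, and equality holds. This determines $\lambda$ up to the Weyl group and the weight lattice. The same applies to $J$, so a translation functor takes $M$ to the required module.
\end{proof}

We need two more standard facts about central characters.

(HC) Let $\ff$ be simple, and let the diagonal act locally finitely on an $\ff\oplus\ff$-module. If a nonzero vector has central characters $\lambda,\lambda'$, then $\lambda+w\lambda'$ is integral for some $w$ in the Weyl group~\cite{Ja}.

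(H) The images of $\U(\fsp_{2m})^{\Sp_{2m}}$ and $\U(\so_q)^{\mathrm O_q}$ in $\A(\F^{2m}\otimes\F^q)$ coincide. Corresponding central characters $a\in\F^m$ and $b\in\F^{[q/2]}$ satisfy
$$b=(a,\tfrac q2-m-1,\tfrac q2-m-2,\dots)\ \text{ if }q>2m,\qquad a=(b,m-\tfrac q2,m-\tfrac q2-1,\dots)\ \text{ if }q\le2m,$$
see~\cite{Pr}. In particular, if $q$ is odd and $q\ne2m+1$, then $a$ and $b$ are not both integral.

\begin{lemma}\label{Lharm}
a) Let $(\ff,W)$ be one of $(\so_q,\F^q)$ with $q\ge5$, $(G_2,\F^7)$, $(\so_7,\F^8)$, $(\so_9,\F^{16})$, $(\fsp_{2l},\F^{2l}\oplus\F^{2l})$, $(\fsl_l,\F^l\oplus\F^{l*})$. Suppose that a nonzero vector of an $\A(\F^2\otimes W)$-module has central characters $\lambda$ for $\ff$ and $a$ for $\fsp_2$. If $\lambda$ is integral, then $a\in\frac12\dim W+\Z$. In the first three cases $\lambda\in\rho+\F\omega$, where $\omega$ is the highest weight of $W$.\\
b) In (HC), let $\ff=\so_q$, let $\lambda$ have a coordinate in $\frac12\Z$, and let $\lambda'\in\rho+\F\omega$ for a spinor weight $\omega$. Then $\lambda$ and $\lambda'$ are integral.
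\end{lemma}
\begin{proof}
a) The Weyl algebra acts faithfully on $\F[W]$. On the $\fsp_2$-submodule generated by harmonic polynomials of degree $k$ we have $a=k+\frac12\dim W-1$. The highest weights of $\ff$ there are $\sum n_j\omega_j$ with $\sum n_jd_j=k$, where the pairs $(\omega_j,d_j)$ are as follows: $(\omega,1)$ in the first three cases and for $\fsp_2=\fsl_2$; $(\omega_4,1),(\omega_1,2)$ for $\so_9$; $(\omega_1,1),(\omega_2,2)$ for $\fsp_{2l}$; $(\omega_1,1),(\omega_{l-1},1)$ for $\fsl_l$. So $(\lambda,a)$ lies in the Zariski closure of this spectrum, which is given by the same formulas with $n_j\in\F$. If $\lambda$ is integral, all $n_j$ are integers.

b) The coordinates of $\lambda'$ are congruent modulo $\Z$, and by (HC) one of them lies in $\frac12\Z$.
\end{proof}

\section{Reduction at a highest weight vector}\label{Sred}
Here $\g$ is not of type $A$, or $\g=\fsp_2$, and the map $\kk\to\g$ need not be injective. Fix a Borel subgroup $B\subset K$ with a maximal torus, and let $\mathfrak n$ be the nilradical of its Lie algebra. Let $e\in\Om$ be a $B$-eigenvector of weight $\chi$ which is orthogonal to $\kk$. Orthogonality is automatic if $\chi$ is neither zero nor a root of $\kk$.

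Let $P=LU$ be the stabilizer of $\F e$ in $K$. Choose the triple $(e,h,f)$ so that $L$ fixes $h$. Since $e\bot\kk$, the image of $\kk$ lies in $\g_{\ge-1}$. Hence
$$\fa:=[\kk,e]+\F e=\fa_1\oplus\F e,\qquad\fa_1\subset\g_1,\qquad\dim\fa_1=\dim\uu.$$
The space $\fa$ is $P$-stable. It is abelian, because $2[[y,e],[y',e]]=(\operatorname{ad}e)^2[y,y']=0$ for $y,y'\in\kk$.

Write $x\in\uu$ as $x_0+x_1+x_2$ with $x_i\in\g_i$. Then $x_0$ lies in $\g^\natural$ and preserves $\fa_1$. For root vectors $x\in\uu$ and $y\in\uu^-$, the $e$-component of $[x,[y,e]]$ is nonzero exactly when the roots are opposite. Therefore
\begin{equation}\label{Epair}\text{the pairing }\uu\times\fa_1\to\F e,\quad(x,a)\mapsto[x_1,a],\quad\text{is nondegenerate.}\end{equation}
Choose an $L$-stable decomposition $\g_1=\fa_1\oplus S\oplus\fa_1^*$ with $\fa_1^*$ isotropic and $S$ orthogonal to the other two terms. We make $S$ a symplectic $\fl$-module by twisting the adjoint action by $-\chi/2$. Note that
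$$\dim S=\dim\Om-2-2\dim\uu.$$
If $\g=\fsp(V)$, then $e=v^2$ with $v$ of weight $\eta=\chi/2$. The weights of $S$ are then those of $V$ with $\pm\eta$ and $\pm(\eta-\beta)$ removed, where $\beta$ runs over the roots of $\uu$. We write $\rho_\uu$ for the half-sum of these roots.

\begin{lemma}\label{Lind}
For any $\A(S)$-module $W$ and any $s\in\F$ there is a module $N$ of the form~(\ref{EN}) such that, as $\fl$-modules,
$$N/\uu N\cong\bigoplus_{j\in\Z}W\otimes\F_{\rho_\uu+(s+j)\chi/2}.$$
\end{lemma}
\begin{proof}
Take $W'=\F[\fa_1]\otimes W$, with $\fa_1$ acting by derivations, and filter $N$ by the degree in $\F[\fa_1]$. Let $x\in\uu$. As $x_0$ preserves $\fa_1$, it acts by an element of $\fa_1\g_1+\mathrm S^2(S)$. So neither $x_0$ nor $x_2$ raises the degree. On $\operatorname{gr}N$ the element $x$ therefore acts as $t$ times a linear form on $\fa_1$, and by~(\ref{Epair}) this identifies $\uu$ with $\fa_1^*$. Since $t$ is invertible, $N$ is freely generated over $\U(\uu)$ by its part of degree zero. Finally, the constants in $\F[\fa_1]$ have weight $\frac12\operatorname{tr}_{\fa_1^*}\in\rho_\uu+\F\chi$, and the multiple of $\chi$ is absorbed by a shift of $s$.
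\end{proof}

We can repeat the reduction for $L\to\Sp(S)$, and so on. This gives data $(\chi_i,L_i,\uu_i,S_i)$, $i=1,\dots,r$, which we call a {\it chain} if $S_r=0$. For a chain put
$$\Lambda=\sum\Z\chi_i/2,\qquad\rho'=\sum\rho_{\uu_i}=\rho-\rho_{L_r}.$$
A weight is integral if it takes integer values on the coroots of $\kk$.

\begin{proposition}\label{Pch}
Suppose that a chain is given.\\
a) Let $\lambda\in-\rho'+\F\Lambda$ be dominant and integral, and let $\langle\lambda+\rho,\alpha^\vee\rangle\alpha\notin\Lambda$ for all simple roots $\alpha$. Then there is a minimal $(\g,\kk)$-module with all $\kk$-highest weights in $\lambda+\Lambda$. It is multiplicity-free if the $\chi_i$ are linearly independent.\\
b) Such a $\lambda$ exists if $\F\Lambda$ contains no simple root and $-\rho'+\F\Lambda$ contains an integral weight. The latter holds if $\rho_{L_r}$ is integral.
\end{proposition}
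\begin{proof}
a) Start with the $\A(S_r)$-module $\F$ and apply Lemma~\ref{Lind} $r$ times. For suitable $s_1,\dots,s_r$ we get a $\U(\g)/J$-module $N$ with
$$N/\mathfrak nN\cong\bigoplus_{j\in\Z^r}\F_{-\lambda+\sum j_i\chi_i/2}.$$
The ideal $J$ is stable under the antipode, so it annihilates the full dual $N^*$. The weights of $\mathfrak n$-invariant weight vectors of $N^*$ form the set $\lambda+\Lambda$. Each occurs once if the $\chi_i$ are independent.

Let $v$ be such a vector of weight $\lambda$, let $\alpha$ be simple, and put $k=\langle\lambda+\rho,\alpha^\vee\rangle$. Then $f_\alpha^kv$ is $\mathfrak n$-invariant of weight $\lambda-k\alpha\notin\lambda+\Lambda$, so it is zero. Hence $\U(\kk)v$ is finite-dimensional, and $\U(\g)v$ is the required module.

b) Weights in $-\rho'+\F\Lambda$ are orthogonal to the roots of $L_r$. An integral one becomes dominant after adding $\sum n_i\chi_i$ with sufficiently divisible $n_1\gg\dots\gg n_r\gg0$.
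\end{proof}

\begin{proposition}\label{Plist}
Minimal modules exist for the following pairs.\\
a) $\g=\fsp(V)$, where $V$ is an orthogonal sum of blocks.\\
b) $\g=\so_n$, $n\ge7$, and $\kk$ is one of:
\begin{itemize}
\item $\so_p\oplus\so_q$, where $p+q=n$, $p\ge q\ge2$, and $n$ is even or $q\le3$;
\item $\so_p\oplus\so_q\oplus\so_l$, where $p+q+l=n$, $p,q\ge4$, and $l=1$ or $l\ge4$;
\item $\mathfrak{gl}_{n/2}$ or $\fsp_2\oplus\fsp_{n/2}$;
\item $A_2$, $C_3$, $F_4$, acting irreducibly with $n=8,14,26$.
\end{itemize}
c) The pairs of Corollary~\ref{Cex} other than $(G_2,A_2)$, $(F_4,B_4)$, $(E_6,F_4)$. For these pairs the module can be chosen multiplicity-free.
\end{proposition}
\begin{proof}
a) Taking tensor products of modules over Weyl algebras, we may assume that $K$ is one of the groups i)--v). For i) take $\F[E]$.

For ii), reduction at the vector of weight $\delta_1+\varepsilon_1$ replaces $(m,p)$ by $(m-1,p-2)$. We get a chain with $\chi_i/2=\delta_i+\varepsilon_i$, so $\F\Lambda$ contains no root. The algebra $[\fl_r,\fl_r]$ is zero for $p=2m+1$. For even $p$ it is the semisimple part of $\so_{p-2m}$ or $\fsp_{2m-p}$. In all cases $\rho_{L_r}$ is integral.

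For iii), put $n=p+2$. Let $Q$ be the quadratic form on $\F^n$, let $y$ be an isotropic coordinate on the summand $\F^2$, and let $R=y^{-n/2}\F[\F^n][y^{-1}]$. The class of $y^{2-n/2}Q^{-1}$ in $R[Q^{-1}]/R$ is killed by $Q$, by the Laplacian and by $\so_p$. It is an eigenvector of $\so_2$, so it generates the required module.

For iv), by iii) there is an $\A(\F^2\otimes\F^p)$-module $M$ which is locally finite over $\fsp_2$. The projector onto an $\fsp_2$-isotypic component of $M$ commutes with $\so_p$ and is finite under left and right multiplication by $\fsp_2$. Take the sub-bimodule of $\operatorname{End}_\F M$ which it generates. The anti-automorphism $v\mapsto\sqrt{-1}\,v$ turns the right action into a left one.

For the first five groups in v), and also for $\Spin_{11}$ on $\F^{32}$, we have $\dim V=2+2\dim\uu$. So $r=1$ and $\rho'\in\F\Lambda$. Except for $\SL_2$, the line $\F\Lambda$ contains no root. For $\SL_2$ we have $\Lambda=3\Z\omega_1$, and $\lambda=0$ works. For $\Spin_{13}$ the first step gives $S_1=\Lambda^3\F^6$ and the second gives $S_2=0$. Here $\F\Lambda=\{(a,a,a,b,b,b)\}$ and $L_2$ has type $2A_2$, so Proposition~\ref{Pch}b) applies.

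b) We have $\dim\g_1=2(n-4)$. Let $\varepsilon,\varepsilon',\varepsilon''$ be highest weights of $\F^p,\F^q,\F^l$, and let $e$ be the wedge product of highest vectors of $\F^p$ and $\F^q$. For two summands, $S=0$ and $\rho'=(\frac p2-1)\varepsilon+(\frac q2-1)\varepsilon'$. Under our assumptions this is integral modulo $\F(\varepsilon+\varepsilon')$.

For three summands, $S_1=\T(\F^l\otimes\F_\tau)$ with $\tau=(\varepsilon-\varepsilon')/2$. We continue with the weight $\tau$ if $l=1$, and with $\tau+\varepsilon''$, $\tau-\varepsilon''$ otherwise. Then $\F\Lambda$ is spanned by $\varepsilon,\varepsilon'$ and, if $l\ge4$, by $\varepsilon''$. It contains $\rho'$ and no simple root.

For $\mathfrak{gl}_m$ take $\chi=\varepsilon_1+\varepsilon_2$. For $\fsp_2\oplus\fsp_{2m}$ take $\chi=2\delta+\omega_2$. In both cases $\dim\uu=n-4$, so $S=0$. In the first case $\rho'\in\F\chi$ modulo characters of $\kk$. In the second case $\rho'+\chi/2=2\delta+m\omega_2$ is integral.

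For $A_2,C_3,F_4$ the nonzero weights of $\F^n$ are the short roots (all roots for $A_2$). Let $\eta$ be the highest one and $\eta'=\eta-\alpha$ a next one, with $\alpha$ simple. Put $e=v_\eta\wedge v_{\eta'}$. Then $\dim\uu_1=2,8,20$, so $\dim S_1=4$. The weight $\eta+\alpha$ occurs in $\g_1$, and neither it nor $\chi-(\eta+\alpha)$ is a root. Hence $3\alpha/2$ is a weight of $S_1$, so $S_1=\mathrm S^3\F^2$ and $S_2=0$. The weight $\rho_{L_2}$ is integral, and $\langle\Lambda,\alpha^\vee\rangle=3\Z$. For $A_2$ take $\lambda=0$. For $C_3$ and $F_4$ the only simple root in $\F\Lambda$ is $\alpha$. Adding a multiple of $\eta\in\F\Lambda$, we arrange that $\langle\lambda,\alpha^\vee\rangle\in3\Z$, and then make $\lambda$ dominant by adding an element of $\Lambda$. Now Proposition~\ref{Pch}a) applies.

c) For the symmetric pairs take the minimal representations of the corresponding real groups, which are multiplicity-free~\cite{Vo},~\cite{Ta}. In the other cases we use Proposition~\ref{Pch}b). Recall that $\dim\Om=16,22,34,58$ for $F_4,E_6,E_7,E_8$.

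Let $\kk$ be $2A_2$, $3A_2$, $A_5+A_2$, $A_8$ or $E_6+A_2$. Then $\g=\kk\oplus\mathfrak m\oplus\mathfrak m^*$ with $\mathfrak m$ simple. The highest weights $\chi$ of $\mathfrak m$ and $\chi'$ of $\mathfrak m^*$ are long roots with $\langle\chi',\chi^\vee\rangle=1$. Reduce at $\chi$. Since $\uu\subset\kk$ and $\fa\subset\mathfrak m$, the weight $\chi'-\chi/2$ is a highest weight of $S_1$, and we reduce at it. In the five cases $\dim(\uu_1+\uu_2)=6,9,15,27,27$, so $S_2=0$. The plane $\F\chi+\F\chi'$ contains no root of $\kk$. The type of $L_2$ is $\emptyset,\emptyset,3A_1,3A_2,D_4$, and $\rho_{L_2}$ is integral.

Let $\kk=G_2+H$ with $H=A_2,C_3,F_4$, and put $c=2,4,8$. Then $\kk^\bot=\F^7\otimes\F^{3c+2}$. Its highest weight is $\chi=\omega+\eta$, the sum of the highest short roots. The highest vector spans the top eigenspace of $\omega^\vee+\eta^\vee$ in $\g$, so it lies in $\Om$. We have $\dim\uu_1=2c+4$ and $\dim S_1=2c$.

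To find $S_1$, note that $\kk\cap\g_{\ge1}\subset\uu_1$. So by~(\ref{Epair}) the subspace $S_1\subset\g_1$ embeds in $\g/(\kk+\fa)$. Thus if $\gamma-\chi/2$ is a weight of $S_1$, both $\gamma$ and $\chi-\gamma$ are weights of $\kk^\bot/\fa$. This forces the two components of $\gamma$ to be short roots at angle $\pi/3$ to $\omega$ and to $\eta$. There are $2c$ such weights, each of multiplicity one, so all of them occur. Reducing at a highest one gives $\dim(\uu_1+\uu_2)=3c+3$ and $S_2=0$. The plane $\F\Lambda$ projects injectively to both factors, so it contains no root. The type of $L_2$ is $\emptyset$ or $A_2$, so $\rho_{L_2}$ is integral.

For $F_4+A_1$ we have $\kk^\bot=\F^{26}\otimes\F^3$, with highest weight $\chi=\omega_4+\alpha$. The highest vector lies in $\Om$ for the same reason. Here $\dim\uu=16$, so $S=0$, and $\rho'+\chi/2=6\omega_4+\alpha$ is integral.
\end{proof}

We now turn to the classical counterpart of Lemma~\ref{Lind}. View elements of $\g$ as functions on $\Om$, and put $\OO^\circ=\{e\ne0\}$. A basis of $\mathfrak r$ is a system of coordinates on $\OO^\circ$. In these coordinates an element of $\g^\natural$ is its quadratic Hamiltonian in $\mathrm S^2(\g_1)$ divided by $e$. By~(\ref{Epair}) the unipotent group $U$ acts simply transitively on $\{\xi\in\fa^*\mid\xi(e)=1\}$. Hence
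$$\OO^\circ\cong U\times\Sigma,\qquad\Sigma:=\{\fa_1=0\}\subset\OO^\circ.$$

\begin{proof}[Proof of Proposition~\ref{Plin}]
If $\Om\cap\kk^\bot$ is empty, then $\mu$ is finite and Theorem~\ref{TLo}c) holds. Otherwise $e$ exists by Borel's fixed point theorem, and we argue as in~\cite{Kn2}.

By~(\ref{Epair}), the equations $\uu=0$ on $\Sigma$ express the coordinates from $\fa_1^*$ in terms of $e,h,S$. So $Y=\Sigma\cap\uu^\bot$ is the quotient by $\pm1$ of an open subset of $\T\F_{\chi/2}\oplus S$, compatibly with the action and the moment map of $L$. Let $\fl^\circ\subset\fl$ consist of the elements acting invertibly on $\kk/\fl$, and put $C=\mu^{-1}(\fl^\circ)\cap\Om$. Then $K\times_LC\to\Om$ is \'etale, and the preimage of $\fl^\circ+\uu$ in $\Om$ is $U\times C$. Changing the coordinate $h$ adds multiples of $\chi$ to the $L$-moment, so a generic point of $Y$ has $L$-moment in $\fl^\circ$. Passing to $U$-orbits, we identify open subsets of $Y$ and $C$. Thus $(K,\Om)$ and $(L,Y)$ have the same codimension of generic orbits and the same dimension of the quotient of the moment image.
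\end{proof}

\begin{lemma}\label{LF4}
Let $\g=F_4$, and let $\kk$ be $A_3$ or $G_2$. No simple $(\g,\kk)$-module $M$ has $\OO(M)=\Om$.
\end{lemma}
\begin{proof}
The centralizer of $\kk$ has type $A_1$, and $\kk^\bot$ is
$$A_1\oplus(\F^6\otimes\F^3)\oplus((\F^4\oplus\F^{4*})\otimes\F^2),\quad\text{respectively}\quad A_1\oplus(\F^7\otimes\F^5).$$
If $M$ exists, the cone $\mathrm V(M)$ contains a lowest weight vector of $\kk$ which lies in $\Om$. The summand $A_1$ has Dynkin index 2 or 8, and the extreme vectors in the spinor summands are conjugate to short root vectors. So our vector lies in $\F^6\otimes\F^3$ or $\F^7\otimes\F^5$. Applying the longest element of the Weyl group of $K$ and an element of the centralizer, we get a highest vector $e\in\Om\cap\kk^\bot$ which is not orthogonal to it. Then $\mathrm V(M)$ meets $\OO^\circ$, hence $\Sigma$.

Let $\mathfrak s\subset\fl$ be the $\fsl_2$ of a long root. It is a long root subalgebra of $\g^\natural=\fsp_6$. So $\g_1$ consists of five copies of $\F^2$ and trivial modules, while $\uu$ contains two copies of $\F^2$. Hence $S$ contains exactly one copy, with a basis $p,q$. On $\Sigma$ the algebra $\mathfrak s$ is spanned by $p^2/e$, $pq/e$, $q^2/e$, so $p$ and $q$ vanish on $\mathrm V(M)\cap\Sigma$. Their $U$-invariant extensions $\tilde p,\tilde q$ from $\Sigma$ vanish on $\mathrm V(M)\cap\OO^\circ$. These extensions equal $p,q$ modulo the ideal generated by $\fa_1$, and $\fa_1$ commutes with $\fa_1,p,q$. Thus $\{\tilde p,\tilde q\}=\{p,q\}$ on $\Sigma$, and this is a nonzero multiple of $e$. This contradicts Gabber's theorem.
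\end{proof}

\section{Proof of Theorem~\ref{T1}}
By~\cite{P1} we may assume that $\g$ is not of type $A$. If $\kk$ is bounded, then $\Om$ is $K$-coisotropic by Theorem~\ref{TP} and Lemma~\ref{Lop}a). So assume that $\Om$ is $K$-coisotropic; in particular $d(K)\ge\dim\Om$. If $\kk$ lies in a subalgebra from Proposition~\ref{Plist}, it is bounded by Lemma~\ref{Lmf}. We go through the remaining subalgebras.

\subsection*{Orthogonal algebras}
Let $\g=\so(V)$, $n=\dim V\ge7$, so $\dim\Om=2n-6$. Decompose $V$ into minimal nondegenerate $K$-submodules. Each is simple or a sum of two dual isotropic submodules. If there are at least three, then either a partial sum has dimension 2 or 3, or they can be grouped into three parts as in Proposition~\ref{Plist}b). If there is one and it is not simple, then $\kk\subset\mathfrak{gl}_{n/2}$. Two cases remain.

{\it The module $V$ is simple.} If $K$ is not simple, it lies in a tensor product $\SO_a\times\SO_b$ with $a,b\ge3$, or in $\Sp_{2a}\times\Sp_{2b}$. The first shrinks to $\SO_3\times\SO_3$, for which $d=8<12$. For $a,b\ge2$ the second shrinks to $\Sp_4\times\Sp_4$, for which $d=24<26$. So $\kk\subset\fsp_2\oplus\fsp_{n/2}$.

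If $K$ is simple, the bound $n\le d(K)/2+3$ gives $n<\dim K$ or $(\kk,n)=(A_2,8)$. By List D and the same bound, the only pairs not in Proposition~\ref{Plist} are $G_2\subset\SO_7$, $\Spin_7\subset\SO_8$ and $\Spin_9\subset\SO_{16}$. The first two groups act spherically and not transitively on the six-dimensional spinor quadric, and the third does so on the quadric in $\mathbb P(V)$. Lemma~\ref{Lflag} applies.

{\it We have $V=V_1\oplus V_2$, where $\dim V_2=1$, or $n$ is odd and both dimensions are at least 4.} Let $K_i$ be the image of $K$ in $\SO(V_i)$, and let $\dim V_i\ge4$. By enlarging and shrinking, $K_i$ is coisotropic on the minimal orbit of $\so(V_i\oplus\F)$.

We claim that $\F^2\otimes V_i$ is $\Sp_2\times K_i$-coisotropic. A vector $y$ with nilpotent moment extends to a vector of $\F^2\otimes(V_i\oplus\F)$ with zero $\fsp_2$-moment. The orthogonal moment of the latter lies in $\Omb$, so it is $K_i$-unstable by Theorem~\ref{TLo}. The $\so(V_i)$-moment generates the $\Sp_2$-invariants on $\F^2\otimes V_i$. Hence $y$ is unstable, which proves the claim. So $(K_i,V_i)$ is in List C.

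If $K=K_1\times K_2$, then the quadric in $\mathbb P(V)$ has a proper open subset covered by the product of the affine quadrics in $V_1$ and $V_2$. It is therefore spherical, and Lemma~\ref{Lflag} applies. Otherwise the group of the odd-dimensional summand, which is simple, is also a factor of the other group. By List C we have $n=5+8$, $7+8$ or $9+16$. In the first case $d(K)\le16<20$, and in the last $d(K)=40<44$. The middle case is the pair $(\so_{15},\so_7)$.

Suppose that this pair has a simple infinite-dimensional bounded module $M$. Nonzero orbits other than $\Om$ have dimension at least $26>d(K)$. So by Lemma~\ref{Ltr} we may assume that $JM=0$. Put $\A=\A(\F^2\otimes\F^7)\otimes\A(\F^2\otimes\F^8)$, and let $\fh\subset\A$ be the diagonal of the two copies of $\fsp_2$. The zero fibre of its moment map is a reduced complete intersection with quotient $\Omb$. Hence $(\A/\A\fh)^\fh=\U(\g)/J$, and $M$ is the space of $\fh$-invariants of the $\A$-module $(\A/\A\fh)\otimes_{\U(\g)/J}M$.

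The algebra $\kk$ is diagonal in two copies of $\so_7$, which act on $\F^7$ and $\F^8$. The centres of their enveloping algebras and the Casimir element of $\so_8$ commute with $\kk$ and with each other. So they have a common eigenvector in $M$. By (H) this vector has central characters $a_1,a_2$ for the two copies of $\fsp_2$, and $a_1=\pm a_2$ because $\fh$ kills it. By Lemma~\ref{Lharm} both $\so_7$-characters are integral, and then $a_1\in\frac12+\Z$ and $a_2\in\Z$. This is a contradiction.

\subsection*{Exceptional algebras}
We use List E. For $E_7$ and $E_8$ nothing remains.

In $E_6$ we must consider $\kk\subset F_4$. A proper subalgebra of $F_4$ with $d\ge22$ lies in $B_4\subset D_5$ or in $C_3+A_1\subset A_5+A_1$. The group $F_4$ has the spherical open orbit $F_4/\Spin_9$ on the Cayley plane, so Lemma~\ref{Lflag} applies.

In $G_2$ we must consider $\kk\subset A_2$. The only proper subalgebra with $d\ge6$ is $\mathfrak{gl}_2\subset2A_1$. The group $\SL_3$ has the spherical open orbit $\SL_3/\SL_2$ on the five-dimensional quadric, so Lemma~\ref{Lflag} applies again.

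In $F_4$ we must consider subalgebras of $G_2+A_1$ and of $\so_9$ with $d\ge16$ which lie neither in $C_3+A_1$ nor in $2A_2$. Note that $\so_5\oplus\so_4\subset C_3+A_1$, and that the normalizer of the long root subalgebra $A_2$ is $2A_2$. It follows that such a subalgebra of $G_2+A_1$ contains $G_2$, and such a subalgebra of $\so_6\oplus\so_3$ contains $\so_6$. Such a subalgebra of $\so_7\oplus\so_2$ contains $\so_7$ or falls under these two cases. Triality is induced by elements of $F_4$, so proper subalgebras of $\so_8$ give nothing new. Proper irreducible subalgebras of $\so_9$ have $d\le8$. Finally, $A_3$ and $G_2$ have nonabelian centralizers, which is excluded by Theorem~\ref{TLo}b). We are left with
$$B_4,\ D_4,\ B_3+T_1,\ A_3+A_1;\qquad B_3,\ A_3+T_1,\ G_2+A_1,\ G_2+T_1.$$

The last four are not bounded. Otherwise, by Lemma~\ref{LF4}, the 22-dimensional orbit of short root vectors would be $K$-coisotropic, since it lies in the closure of every orbit other than $0$ and $\Om$. Three of these groups have $d\le20$. The maximal torus of $B_3$ fixes a short root vector, which has zero moment and a closed orbit. This contradicts Theorem~\ref{TLo}c).

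For the first four we restrict from $E_6$, as suggested by the shared orbits of~\cite{BK}. The minimal highest weight module for $(E_6,D_5+T_1)$ is, over $B_4$, the ring $\bigoplus_{k\ge0}V(k\omega_4)$ of functions on the cone of pure spinors. The highest weight of a nontrivial finite-dimensional simple $F_4$-module is not a multiple of the $B_4$-weight $\omega_4=(\frac12,\frac12,\frac12,\frac12)$. So a simple $F_4$-subquotient containing $V(\omega_4)$ is infinite-dimensional.

It is multiplicity-free if the cone is $K$-spherical. Consider the $K$-orbit of the highest weight line in the spinor variety. By~\cite{Pan} it suffices that the sum of $\F_{\omega_4}$ and the normal space be spherical for the Levi subgroup. The normal space is $\F^4$ for $\so_8$, $\F^3\oplus\F$ for $\so_2\oplus\so_7$, and $\F^3\oplus\F^3$ for $\so_6\oplus\so_3$. These modules are spherical. Up to duality their basic weights are
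$$\{\varepsilon_1\},\qquad\{\varepsilon_1,\ \varepsilon_1+\varepsilon_2\},\qquad\{\varepsilon_1,\ \varepsilon_1+\varepsilon_4,\ \varepsilon_1+\varepsilon_2+\varepsilon_4\}.$$
Each set stays linearly independent when $\omega_4$ is added. This proves Theorem~\ref{T1}.\qed

Corollary~\ref{Cex} follows from the above, Proposition~\ref{Plist}c) and List E.

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}
A proper connected subgroup of $\Sp(V)$ is not transitive on $\mathbb P(V)$~\cite{On}. So condition a) of Theorem~\ref{T2} is sufficient by Lemma~\ref{Lflag}. Condition b) is sufficient by Proposition~\ref{Plist}a) and Lemma~\ref{Lmf}.

Conversely, take a simple infinite-dimensional bounded module. If its orbit is not $\Om$, then the orbit with partition $(2,2,1,\dots,1)$ is $K$-coisotropic. This is the Richardson orbit of $\mathbb P(V)$, so a) holds. Otherwise $V$ is coisotropic, and by Lemma~\ref{Ltr} there is a nonzero $\A(V)$-module $M$ which is locally finite over $\kk$. We show that $V$ is then a sum of blocks.

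Write $V=\bigoplus V_i$ with $V_i$ indecomposable symplectic. These {\it summands} are described by Lists A and B. A {\it factor} is a simple factor of $K$. We call it {\it linked} if it acts on two summands; by Lemma~\ref{Lop}d) it cannot act on more. If $W$ is orthogonal, we regard $\T W$ as $\F^2\otimes W$ with a smaller group.

Each factor $F$ acts on $M$ through each $\A(V_i)$. The centres of the corresponding enveloping algebras commute with each other and lie in $\A(V)^K$. The latter is finite over the centre of $\U(\kk)$ by Theorem~\ref{TLo}. We may therefore fix a common eigenvector in $M$. Call $F$ {\it integral} if its central characters on this vector are integral. An unlinked factor is integral. For a linked factor, (HC) shows that both characters are integral or neither is.

Below, an inequality in brackets records a violation of $\dim\le d(K)$. It is obtained from Lemma~\ref{Lop}: we keep the summands named, replace the rest by the minimal orbits of the factors said to be linked, enlarge the group, and shrink.

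\begin{lemma}\label{Llink}
Let $V_1=\F^{2m}\otimes W$ be a summand, where $K$ acts irreducibly on the orthogonal space $W$ through a single factor $F$. Suppose that $F$ also acts on a summand $V_2$.\\
a) If $\Sp_{2m}$ is a linked factor, then $m=1$ and $\dim W\ge5$.\\
b) If $\dim W\ge5$ and $V_2=\F^{2l}\otimes W$, then $m=l=1$ and $\Sp_{2m}$ is not linked.\\
c) Let $F$ act on $W$ as $\SO_q$, $q\ge5$, and on $V_2$ not through $W$. If $q$ is even, assume that $\Sp_{2m}$ acts on a third summand. Then $V_2$ is $\F^4$ ($q=5$), $\T\F^4$ ($q=5,6$), $\F^2\otimes\F^8$ ($q=7,8$) or $\F^{32}$ ($q=11,12$).\\
d) If in c) we have $q>2m+1$ and $V_2\ne\F^4$, then $F$ is integral.
\end{lemma}
\begin{proof}
a) For $\SO_3$ we get $[2+6+2>8]$. For $m\ge2$ we get $[4+20+4>24]$ for $\SO_q$, $[4+32+8>36]$ for $\Spin_7$, and $[4+28+6>28]$ for $G_2$.

b) Enlarge $F$ to $\SO(W)$. If $m\ge2$ or $l\ge2$, we get $[20+10>28]$. If $\Sp_2$ is linked, we get $[2+6+6>12]$, or $[6+6>8]$ when it acts on $V_2$.

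c) Shrink to $m=1$. The other possibilities in Lists A and B are excluded as follows.
\begin{center}
\begin{tabular}{rll}
$q=5$:&$\F^4\otimes W'$, $\dim W'\ge3$&$[10+12>20]$\\
$q=7$:&$\F^{2l}\otimes\F^8$, $l\ge2$&$[14+32>40]$\\
$q=9$:&$\F^2\otimes\F^{16}$&$[18+32>48]$\\
$q=13$:&$\F^{64}$&$[26+64>88]$\\
$q=6$:&$\T(\F^4\otimes E)$, $\dim E\ge2$&$[2+12+16>28]$\\
$q=6$:&$\T(\mathrm S^2\F^4)$&$[2+12+20>24]$\\
$q=8$:&$\F^{2l}\otimes\F^8$, $l\ge2$&$[2+16+32>48]$
\end{tabular}
\end{center}
There remains $\T\F^{16}$ for $q=10$. Taking fixed points of a root subgroup $\SL_2\subset\Spin_{10}$ reduces it to the first case with $q=6$.

d) The algebra $\A(V_2)$ has a faithful module in which all highest weights of $F$ are multiples of a spinor weight $\omega$. For $V_2=\T\F^4$ and $\F^2\otimes\F^8$ take polynomials; for $\F^{32}$ see the proof of Proposition~\ref{Plist}a). So the character of $F$ on $V_2$ lies in $\rho+\F\omega$. By (H) its character on $V_1$ has a coordinate $0$ or $\frac12$. Apply Lemma~\ref{Lharm}b).
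\end{proof}

\begin{lemma}\label{Lsq}
Suppose that a factor $H=\Sp_{2m}$ and a factor $F\subset\SO_n$ act nontrivially only on a submodule $\F^{2m}\otimes\F^n$ of $V$, with $n$ odd. Let $F$ be $G_2\subset\SO_7$, $\SO_{n-1}$, or $\Spin_7\subset\SO_8\subset\SO_9$. Then $n=2m+1$.
\end{lemma}
\begin{proof}
Generate an $\A(\F^{2m}\otimes\F^n)$-module by a finite-dimensional $\kk$-submodule of $M$, and let $M'$ be a nonzero $H$-isotypic component. The $H$-invariant polynomials are generated by the $\so_n$-moment. So $M'$ is a finitely generated $(\so_n,\ff)$-module, and $\mathrm V(M')$ lies in the image of the zero fibre of the moment map of $H\times F$. Thus every $x\in\mathrm V(M')$ satisfies $x^2=0$ and $x\in\ff^\bot$.

For $G_2$, the space $\ff^\bot$ consists of the operators of cross product with a vector, so $x=0$. In the other cases write $x=y+w\wedge e_n$ with $y\in\so_{n-1}$. The operator $y$ is zero or a Clifford multiplication, so $y^2$ is scalar. Then $x^2=0$ forces $w=0$. By Gabber's theorem $\mathrm V(M')^\bot$ is a subalgebra. It contains $\F^{n-1}\wedge e_n$, so it equals $\so_n$. In all cases $M'$ is finite-dimensional, and (H) gives $n=2m+1$.
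\end{proof}

The module $\F^4\otimes\F^7$ of $\Sp_4\times G_2$ has dimension $28=d(\Sp_4\times G_2)$. If it were a summand, its factors would be unlinked by Lemma~\ref{Lop}c), contrary to Lemma~\ref{Lsq}. So it does not occur.

Call a simple summand {\it odd} if it is $\F^{2m}\otimes W$ with $p=\dim W$ odd, where $K$ acts through $H=\Sp_{2m}$ and $K_W=\SO_p$ or $G_2$. Call it {\it bad} if moreover $p\ne2m+1$. By List A, every summand which is not bad is a block. A bad summand has a nonintegral factor, by (H) or, for $G_2$, by Lemma~\ref{Lharm}a).

\smallskip
{\it Step 1. Let $V_1$ be odd with $p>2m+1$. If $K_W$ is nonintegral and links $V_1$ to $V_2$, then $V_1\oplus V_2$ is a block and $H$ is integral.}

By Lemma~\ref{Llink} there are two possibilities. In the first, $V_1$ and $V_2$ both have the form $\F^2\otimes W$ and $H$ is unlinked. This is a block iv). In the second, $V_1\oplus V_2=(\F^2\otimes\F^5)\oplus\F^4$. This is the restriction of the 14-dimensional block of $\Sp_6$ to $\Sp_2\times\Sp_4$. By (H) the two characters of $\so_5$ are $(a,\frac12)$ and $(1,\frac12)$, and (HC) gives $a\in\Z$.

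\smallskip
By Step 1 and Lemma~\ref{Llink}a), an odd summand has at most one nonintegral factor. So a bad summand $V_1$ has exactly one. We call the other summand $V_2$ on which this factor acts the {\it partner} of $V_1$.

\smallskip
{\it Step 2. The sum of a bad summand and its partner is a block.}

If the nonintegral factor is $K_W$, then $H$ is integral. So $p>2m+1$ by (H), and Step 1 applies. Let the nonintegral factor be $H$.

Suppose first that $H$ acts on $V_2$ not through $\F^{2m}$. Lists A and B leave three cases.
\begin{itemize}
\item $m=1$. The modules $\mathrm S^3\F^2$ and $\T\F^3$ are excluded by $[2+4>4]$ and $[2+6>6]$. If $V_2=\F^{2l}\otimes\F^3$ is simple, then $\Sp_{2l}$ is unlinked by Lemma~\ref{Llink}a). Then $H$ is integral by (H), a contradiction.
\item $m=2$ and $V_2=\F^{2l}\otimes\F^5$. The same argument excludes $l\ge2$, and Lemma~\ref{Llink}c) gives $p=1$. We obtain the second block of Step 1.
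\item $m=3$ and $\dim V_2=14$. Then $p=1$, because $[18+14>28]$. The sum is the block $\Lambda^3\F^6$.
\end{itemize}

Now let $V_2=\F^{2m}\otimes W'$ and $q=\dim W'$. If $q$ is odd, or $p+q=2m+1$, or $m=1$ and $q=2$, we have a block ii) or iii). We exclude the other cases. Since $H$ acts only on $V_1\oplus V_2$ and is locally finite on $M$, (H) shows that in these cases $p+q>2m+1$.

Let $m\ge2$. Then $p=1$, because $[12+8>18]$. So $q\ge6$. The case $V_2=\T(\F^{2m}\otimes\F^l)$ is excluded by $[4+16>18]$. Thus $K$ acts on $W'$ as $\SO_q$ or $\Spin_7$. This factor is unlinked by Lemma~\ref{Llink}a), which contradicts Lemma~\ref{Lsq}.

Let $m=1$ and $q\ge4$. Then $W'$ is in List C, so some factor $F$ acts on $W'$ as in Lemma~\ref{Lharm}a). It suffices to show that $F$ can be chosen integral: as $q$ is even, that lemma then makes $H$ integral.
\begin{itemize}
\item If $V_2=\F^2\otimes\F^2\otimes\F^2$ is simple, one of its three factors is unlinked, by $[8+2+2+2>12]$. Take it as $F$.
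\item If $F=\Sp_{2l}$ with $l\ge2$, it is unlinked by $[2+16+4>20]$.
\item If $V_2=\T(\F^2\otimes\F^l)$ and $F=\SL_l$, it is unlinked by $[2+8+2>10]$.
\item Let $F=\SO_q$ with $q\ge6$, $\Spin_7$ or $\Spin_9$, and suppose that it links $V_2$ to $V_3$. By Lemma~\ref{Llink}b) it acts on $V_3$ not through $W'$. For $\SO_q$ apply Lemma~\ref{Llink}d). For $\Spin_9$ we have $V_3=\F^{2l}\otimes\F^9$, contrary to Lemma~\ref{Llink}c). For $\Spin_7$ we have $V_3=\F^{2l}\otimes\F^7$, and $l=1$ because $[2+16+28>40]$. Then Lemma~\ref{Llink}d) applies to $V_3$ and $V_2$.
\end{itemize}

{\it Step 3. The pairs of Step 2 are disjoint.}

An odd summand has at most one nonintegral factor, so it lies in at most one pair. A partner which is not odd either has only one factor, or is $\F^{2m}\otimes W'$ with $m\ge2$ and is a partner only through $\Sp_{2m}$. So it also lies in only one pair.

\smallskip
These pairs and the remaining summands decompose $V$ into blocks. This proves Theorem~\ref{T2}.\qed

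\smallskip
Whenever we proved that $\kk$ is bounded, we produced a simple infinite-dimensional multiplicity-free module: by Lemma~\ref{Lflag}, by Lemma~\ref{Lmf}, or by restriction from $E_6$ to $F_4$. Together with~\cite{P1} for type $A$, this proves Theorem~\ref{T3}.\qed

\section{Appendix. Results of F.~Knop, I.~Losev, V.~Kac, E.~Dynkin and others}
An indecomposable symplectic module is simple or has the form $\T E$ with $E$ simple. The module $\T E$ is coisotropic if and only if $E$ is spherical. Groups are listed up to their image in the linear group.

\smallskip\noindent{\bf List A} (\cite{Kn1}, \cite{Lo1}). The simple coisotropic symplectic modules are: $\Sp_{2m}\otimes\SO_p$ ($p=1$ or $p\ge3$); $\Sp_{2m}\otimes\Spin_7$; $\Sp_2\otimes\Spin_9$; $\Sp_{2m}\otimes G_2$ ($m\le2$); $\Spin_{11}$ on $\F^{32}$; and the six modules in v).

\smallskip\noindent{\bf List B} (\cite{Kac}). The semisimple part of a group with a simple spherical module acts as one of: $\SL_l$ ($l\ge1$), $\mathrm S^2\SL_l$, $\Lambda^2\SL_l$, $\SL_k\otimes\SL_l$, $\Sp_{2m}\otimes\SL_l$ ($1\le l\le3$ or $m=2$), $\SO_l$, $\Spin_7$, $\Spin_9$, $\Spin_{10}$, $G_2$, $E_6$.

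\smallskip\noindent{\bf List C} (from~\cite{Kac} and List A; compare~\cite{AP2}). Let $W$ be an indecomposable orthogonal $K$-module such that $\F^2\otimes W$ is $\Sp_2\times K$-coisotropic. Then $K$ is $\SO(W)$, $G_2$, $\Spin_7$, $\Spin_9$ or $\Sp_{2l}\otimes\Sp_2$; or $W=E\oplus E^*$ and $K$ is $\GL(E)$, $\SL(E)$ with $\dim E\ge3$, or $\Sp(E)\cdot\F^*$. For $\dim W\ge2$ the smooth affine quadric in $W$ is a spherical homogeneous space of $K$.

\smallskip\noindent{\bf List D} (\cite{AVE}). The nontrivial simple orthogonal modules of a simple group $K$ of dimension less than $\dim K$ are: $\SO_n$ on $\F^n$, $G_2$ on $\F^7$, $\Spin_7$ on $\F^8$, $\Spin_9$ on $\F^{16}$, $F_4$ on $\F^{26}$, and $\Sp_{2l}$ on $\Lambda^2_0\F^{2l}$.

\smallskip\noindent{\bf List E} (from~\cite{Dy}). In an exceptional Lie algebra, the subalgebras which are maximal among proper reductive ones and satisfy $d(K)\ge\dim\Om$ are those displayed in Corollary~\ref{Cex}, together with $G_2+A_1\subset F_4$.

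\end{document}
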